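\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\sc Perfect Classification and Density Ratios\\[4pt] for Non-Gaussian Functional Data}

\vspace{0.2in}
Claude. Autonomous unpublished manuscript

\vspace{0.1in}
Short title: Perfect Functional Classification
\end{center}

\begin{center}{\bf ABSTRACT}\end{center}

\noindent Two populations of random functions can sometimes be told apart without error from a single curve. For Gaussian processes the Feldman--H\'ajek theorem says exactly when this happens. We answer the same question for processes with independent principal component scores of general shape, the model behind nonparametric functional Bayes classifiers. Means, eigenvalues, eigenfunctions and score densities may all differ between the populations. Under regularity conditions on the densities, we give an explicit necessary and sufficient condition for perfect classification. It contains the criteria of Feldman--H\'ajek and of Kakutani, together with a new term in which the misalignment of each eigenfunction is weighted by the excess Fisher information of its score. The same expression determines the Hellinger distance between the populations up to constants that do not depend on the dimension. For scores that stay away from normality there are only two possibilities. Either perfect classification is possible, or the two systems of eigenfunctions are quadratically close, in which case a product of univariate density ratios, with each population projected on its own eigenfunctions, converges to the likelihood ratio. An estimated classifier that involves only univariate nonlinear transformations achieves perfect classification whenever any classifier does.

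\vspace{0.1in}
\noindent{\it Key words and phrases:} \quad Feldman--H\'ajek theorem, functional classification, functional principal component, Hellinger distance, independent components, Kakutani's theorem.

\vspace{0.1in}
\noindent{\bf AMS Subject Classification:} 62H30, 62R10, 60G30

\section{Introduction}

In functional classification one observes a random curve and has to decide which of two populations produced it. A distinctive feature of this problem is that populations which overlap in every finite set of projections may be separated without error when the whole curve is used. \cite{DH12} brought this to attention under the name of perfect classification. Two basic questions follow. How can one recognize, from the means, covariances and score distributions, whether perfect classification is possible? And when it is not, what is the density ratio on which the Bayes classifier is based?

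For Gaussian populations both questions are settled. Two Gaussian measures are equivalent or mutually singular, and an explicit condition on the means and covariance operators decides which \citep{Fel58,Haj58}. \cite{BCT18} identified perfect classification with the singular case, and Bayes rules in the equivalent case were derived, for example, by \cite{BCC11}.

Outside the Gaussian case, the standard model has independent principal component scores with unspecified densities \citep{DH10}. \cite{DMY17} combined this model with the assumption that the two populations have the same eigenfunctions. The density ratio then factors into univariate ratios, which yields a nonparametric Bayes classifier. They gave conditions on means and eigenvalues that suffice for perfect classification, and an example showing that these are not necessary. With common eigenfunctions both laws are product measures in one coordinate system, so the theorem of \cite{Kak48} supplies an exact condition. Later work on convergence rates either keeps the common eigenfunctions \citep{WSCL24} or starts from a sufficient condition on the mean difference \citep{WI21}.

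If the eigenfunctions differ and the scores are not Gaussian, neither classical theorem applies. One has to compare a product measure with the image of another product measure under a general affine map. Special cases have been studied in probability. \cite{She65} treated translations, \cite{Ste86} treated rigid motions acting separately on independent blocks of fixed size, and \cite{Fer84} compared a product measure with a Gaussian measure. \cite{Oka85} showed that quasi-invariance and ergodicity under translations force two measures to be equivalent or singular, which leaves open which alternative holds. In finite dimensions, the Darmois--Skitovich theorem describes when two such laws coincide \citep{KLR73,Com94}. To our knowledge no criterion for equivalence is available for general eigenfunctions.

We provide such a criterion. It consists of the Feldman--H\'ajek condition, a Kakutani series for the shapes of the score densities, and a third series that measures how far the eigenfunctions are from being matched. In the third series each component is weighted by the amount by which the Fisher information of its standardized score exceeds that of a normal variable. We also show that the resulting quantity is, up to truncation at one, of the exact order of the Hellinger distance. This is a non-Gaussian counterpart of the dimension-free formula of \cite{DMR18} for the distance between normal distributions.

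The criterion clarifies the role of the common eigenfunction assumption. For scores that stay away from normality, an approximate version of it is forced: if it fails, the populations are perfectly separable. When they are not separable, the factorization of \cite{DMY17} remains valid in the limit, provided that each population is projected on its own eigenfunctions.

The model and the criterion are set out in Section~\ref{s:model}, and an estimated classifier in Section~\ref{s:est}. Section~\ref{s:theory} contains the results and Section~\ref{s:ex} some examples. Proofs are collected in Appendix~\ref{app}.

\section{Functional Bayes Classifiers}\label{s:model}

Let $X$ be a random element of $L^2(\cT)$, where $\cT$ is a compact interval, and let $Y\in\{0,1\}$ be its label. Write $\pi_k=P(Y=k)\in(0,1)$, and let $\Pi_k$ be the law of $X$ given $Y=k$. A measurable criterion function $S$ has misclassification rate $R(S)=P(\one\{S(X)>0\}\ne Y)$, and the Bayes risk is $R^*=\inf_SR(S)$. We say that perfect classification is possible if $R^*=0$, which is the same as mutual singularity of $\Pi_0$ and $\Pi_1$. If the two laws are equivalent, then $R^*>0$ and $R^*$ is attained by
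\begin{equation}\label{eq:Q}
Q(x)=\log\frac{\pi_1}{\pi_0}+\log\frac{\mathrm d\Pi_1}{\mathrm d\Pi_0}(x).
\end{equation}

Under $\Pi_k$ the predictor has the Karhunen--Lo\`eve expansion
\begin{equation}\label{eq:KL}
X=\mu_k+\sum_{j\ge1}\lambda_{jk}^{1/2}\xi_{jk}\phi_{jk}.
\end{equation}
We take the eigenvalues $\lambda_{jk}$ to be positive and summable, and $\{\phi_{jk}\}_{j\ge1}$ to be an orthonormal basis of $L^2(\cT)$. The standardized scores $\xi_{jk}$ have mean zero, variance one and densities $f_{jk}$. Eigenvalues need not be ordered or distinct, and no relation between the two bases is assumed. A \emph{relabelling} permutes the terms of \eqref{eq:KL} for $k=1$ and changes the signs of some of the pairs $(\xi_{j1},\phi_{j1})$. It does not change $\Pi_1$.

For a curve $x$ put $x_{jk}=\ip{x}{\phi_{jk}}$ and $Z_{jk}(x)=\lambda_{jk}^{-1/2}\ip{x-\mu_k}{\phi_{jk}}$, and write $Z_k=(Z_{jk})_{j\ge1}$ and $\xi_k=(\xi_{jk})_{j\ge1}$. Then $Z_0(X)=\xi_0$ under $\Pi_0$ and $Z_0(X)=b+A\xi_1$ under $\Pi_1$, where
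\begin{equation}\label{eq:bA}
b_i=\frac{\ip{\mu_1-\mu_0}{\phi_{i0}}}{\lambda_{i0}^{1/2}},\qquad
A_{ij}=\Big(\frac{\lambda_{j1}}{\lambda_{i0}}\Big)^{1/2}\ip{\phi_{i0}}{\phi_{j1}}.
\end{equation}
Each row $A_i$ of $A$ lies in $\ell^2$, so the entries of $AA^\top$ are well defined, although $A$ may be unbounded. We denote the norm of $\ell^2$ by $|\cdot|$, its unit vectors by $e_i$, and the Hilbert--Schmidt norm by $\|\cdot\|_\HS$. The Hellinger distance is $H(p,q)=\{\int(\sqrt p-\sqrt q)^2\}^{1/2}$.

For a density $f$ with mean zero and variance one, the excess Fisher information
\[
\tau(f)=\int\frac{(f')^2}{f}-1=\int\frac{\{f'(u)+uf(u)\}^2}{f(u)}\dd u
\]
vanishes only for the standard normal density. With $\tau_{jk}=\tau(f_{jk})$, our criterion is
\begin{equation}\label{eq:D}
D^2=|b|^2+\|AA^\top-I\|_\HS^2+\inf\sum_{i\ge1}\Big\{H^2(f_{i0},f_{i1})+\tau_{i0}\,|A_i-e_i|^2\Big\}\in[0,\infty],
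\end{equation}
where the infimum is over all relabellings. The first two terms are not affected by relabelling.

Two kinds of criterion functions will appear. Let $p_{jk}$ be the density of $\ip{X}{\phi_{jk}}$ under $\Pi_k$. The first kind is
\begin{equation}\label{eq:QJ}
Q_J(x)=\log\frac{\pi_1}{\pi_0}+\sum_{j=1}^J\log\frac{p_{j1}(x_{j1})}{p_{j0}(x_{j0})},
\end{equation}
which is the classifier of \cite{DMY17} when $\phi_{j0}=\phi_{j1}$. In general, numerator and denominator refer to different projections, and $Q_J$ is not a log posterior odds. The second kind is the linear space $\cC$ of all functions
\begin{equation}\label{eq:C}
S(x)=\sum_{k=0}^1\sum_{i=1}^J\Big\{\psi_{ik}(x_{ik})+\sum_{l=1}^J\psi_{ilk}(x_{ik})\,x_{lk}\Big\},
\end{equation}
where $J$ is finite and the $\psi$'s are Borel functions on $\bbR$. This space contains $Q_J$ and the quadratic discriminants in either set of scores. All of its nonlinear ingredients are univariate.

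\section{Estimation}\label{s:est}

Given $n$ independent copies of $(X,Y)$, split the sample into halves. From the first half compute the sample covariance operator of each group, and denote its eigenfunctions, in the order of decreasing eigenvalues, by $\hat\phi_{jk}$. Put $\hat x_{jk}=\ip{x}{\hat\phi_{jk}}$. For an integer $J=J_n$, let $\cV_n$ be the linear span of
\[
\hat x_{ik}^{\,a}\quad\text{and}\quad \hat x_{ik}^{\,a}\,\hat x_{lk},\qquad 1\le i,l\le J,\quad 0\le a\le J,\quad k=0,1.
\]
The estimated criterion function $\hat S_n$ is an element of $\cV_n$ that misclassifies the fewest observations in the second half. The dimension of $\cV_n$ is at most $2(J+1)^3$. By comparison, universally consistent projection rules such as that of \cite{BBW05} estimate an unrestricted function of $J$ scores.

\section{Theoretical Results}\label{s:theory}

Let $\chi_f$ be the characteristic function of a density $f$ with mean zero and variance one, and define
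\begin{equation}\label{eq:delta}
\kappa_f(t)=\chi_f'(t)+t\chi_f(t),\qquad \delta^2(f)=\int_0^\infty|\kappa_f(t)|^2\,t^{-4}e^{-t}\dd t .
\end{equation}
The function $\kappa_f$ is familiar from the Fourier version of Stein's method \citep{Tik80}. It vanishes identically only for the normal density, so $\delta$ is a second and weaker measure of non-normality. Write $\delta_{jk}=\delta(f_{jk})$. We assume that, for some $M<\infty$ and all $j\ge1$ and $k=0,1$, the following hold.
\begin{itemize}
\item[(A1)] The scores $\xi_{1k},\xi_{2k},\dots$ are independent, and $E\xi_{jk}^6\le M$.
\item[(A2)] The density $f_{jk}$ is positive and absolutely continuous, and $\int(1+u^2)f_{jk}'(u)^2/f_{jk}(u)\dd u\le M$.
\item[(A3)] $\tau_{jk}\le M\delta_{jk}^2$.
\end{itemize}
For some statements we replace (A3) by a stronger condition.
\begin{itemize}
\item[(A4)] $\inf_{j,k}\delta_{jk}>0$.
\end{itemize}

Conditions (A1) and (A2) allow normal, Laplace and logistic scores, finite normal mixtures, and Student scores with more than six degrees of freedom. Under these two conditions, (A4) says that the normal law is not in the weak closure of the set of score distributions, and it implies (A3) with a larger $M$.

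The reverse of (A3), namely $\delta_{jk}^2\le C\tau_{jk}$, always holds; see \eqref{eq:deltatau}. Condition (A3) is a restriction only along sequences of non-normal scores that approach normality. In particular it holds whenever the $f_{jk}$ are drawn from finitely many shapes, normal or not. It also holds for the contaminated densities
\begin{equation}\label{eq:cont}
f_\varepsilon=(1-\varepsilon)\varphi+\varepsilon f_*,\qquad 0\le\varepsilon\le1/2,
\end{equation}
where $\varphi$ is the standard normal density and $f_*\neq\varphi$ is a fixed standardized density that satisfies (A1), (A2) and $\int(f_*'+uf_*)^2/\varphi<\infty$. Indeed $\delta(f_\varepsilon)=\varepsilon\delta(f_*)$ and $\tau(f_\varepsilon)\le C\varepsilon^2$.

Our main result characterizes perfect classification.

\begin{Theorem}\label{thm:main}
Assume (A1)--(A3).
\begin{itemize}
\item[(a)] If $A$ is a bounded operator on $\ell^2$ with a bounded inverse and $D<\infty$, then $\Pi_0$ and $\Pi_1$ are equivalent, and perfect classification is impossible.
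\item[(b)] In all other cases $\Pi_0$ and $\Pi_1$ are mutually singular, and $\inf_{S\in\cC}R(S)=0$.
\end{itemize}
\end{Theorem}

For Gaussian scores the series in \eqref{eq:D} vanishes, and Theorem~\ref{thm:main} is the Feldman--H\'ajek theorem. For common eigenfunctions $A$ is diagonal, and one recovers Kakutani's criterion: perfect classification is possible exactly when
\[
\sum_j\big\{b_j^2+(\lambda_{j1}/\lambda_{j0}-1)^2+H^2(f_{j0},f_{j1})\big\}=\infty .
\]
The first two terms here correspond to the sufficient conditions of \cite{DMY17}. The term $\tau_{i0}|A_i-e_i|^2$ is what is needed beyond these two cases. A rotation of normal scores cannot be detected, whereas a rotation of non-normal scores can, and $\tau_{i0}$ is the correct weight between these extremes.

The main difficulty is to prove part (b) with this exact term. A rotation through a small angle $\theta$ changes the marginal laws of the scores only to order $\theta^2$, but it changes their joint law to order $\theta$. Comparing marginal densities therefore does not suffice. We compare instead the matrices of covariances between $\exp(\ii tZ_{i0})$ and $Z_{l0}$, and we show that they must be close in Hilbert--Schmidt norm unless the populations can be separated. This is the reason for the product terms in \eqref{eq:C}.

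The quantity $D$ also measures the distance between the populations.

\begin{Theorem}\label{thm:hell}
Assume (A1)--(A3). There are constants $c,C>0$, depending only on $M$, such that
\[
c\min(1,D)\le H(\Pi_0,\Pi_1)\le C\min(1,D).
\]
The same bounds hold for the laws of random vectors $\xi_0$ and $b+A\xi_1$ in $\bbR^d$, for every $d$, every $b\in\bbR^d$ and every invertible matrix $A$.
\end{Theorem}

In finite dimensions Theorem~\ref{thm:hell} is a stability version of the identifiability theorem of independent component analysis \citep{Com94}. It has the exact order, and its constants do not depend on $d$.

When the scores stay away from normality, the criterion simplifies and the density ratio can be computed.

\begin{Theorem}\label{thm:ratio}
Assume (A1), (A2) and (A4). Perfect classification is possible unless, for some relabelling,
\begin{equation}\label{eq:nonG}
|b|^2+\|A-I\|_\HS^2+\sum_jH^2(f_{j0},f_{j1})<\infty .
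\end{equation}
If \eqref{eq:nonG} holds, then $\Pi_0$ and $\Pi_1$ are equivalent and, for this labelling,
\[
\sum_j\|\phi_{j0}-\phi_{j1}\|^2<\infty,\qquad Q_J(X)\to Q(X)\ \text{ in probability},\qquad R(Q_J)\to R^*
\]
as $J\to\infty$, with $Q$ and $Q_J$ as in \eqref{eq:Q} and \eqref{eq:QJ}.
\end{Theorem}

Thus a density ratio between two such populations exists only if their eigenfunctions are nearly common. Whenever it exists, it is the limit of products of univariate density ratios. Our last result carries these conclusions over to the estimated classifier.

\begin{Theorem}\label{thm:est}
Assume (A1)--(A3), and that the eigenvalues within each population are distinct. Let $J_n\to\infty$ and $J_n^3\log n/n\to0$. If $R^*=0$, then $E\{R(\hat S_n)\}\to0$. If (A4) holds, then $E\{R(\hat S_n)\}\to R^*$ whatever the value of $R^*$.
\end{Theorem}

Theorem~\ref{thm:est} concerns consistency only. We make no claim about convergence rates or about the cost of computing $\hat S_n$.

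\section{Examples}\label{s:ex}

\subsection{Rotated Eigenfunctions}

Let $\pi_0=\pi_1$, $\mu_0=\mu_1$ and $\lambda_{j0}=\lambda_{j1}=j^{-2}$, and fix an orthonormal basis $\{u_j\}$. Obtain the eigenfunctions of $\Pi_0$ and $\Pi_1$ by rotating each pair $(u_{2m-1},u_{2m})$ through the angles $-\theta_m/2$ and $\theta_m/2$, respectively, where $0\le\theta_m\le\pi/4$. Then $A$ is block diagonal and invertible, and its $m$th block differs from a rotation through $\theta_m$ by $O(\theta_m/m)$. Hence $\|AA^\top-I\|_\HS<\infty$.

With normal scores, perfect classification is therefore impossible for every choice of angles. With Laplace scores it is possible exactly when $\sum\theta_m^2=\infty$. If the scores in block $m$ have the density \eqref{eq:cont} with $\varepsilon=\varepsilon_m$, it is possible exactly when $\sum\varepsilon_m^2\theta_m^2=\infty$.

In the Laplace case the $u_j$ are the eigenfunctions of the pooled covariance operator. By symmetry, $\ip{X}{u_j}$ has the same law in both populations for every $j$. All density ratios of the pooled scores then equal one, even when the Bayes risk is zero.

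\subsection{Equal Covariances and Unrelated Bases}

On $[0,1]$, the Haar and Walsh functions with indices in $(2^m,2^{m+1}]$ span the same space. Let $\Pi_0$ use the Haar basis and $\Pi_1$ the Walsh basis, with the same mean and with common eigenvalues that are constant on these blocks. The two covariance operators coincide, and the entries in the $m$th block of $A$ have modulus $2^{-m/2}$. For all densities satisfying (A1)--(A3), Theorem~\ref{thm:main} and \eqref{eq:LSI} below show that perfect classification is possible exactly when $\sum_j(\tau_{j0}+\tau_{j1})=\infty$.

\subsection{The Role of (A3)}

Condition (A3) cannot simply be omitted. In the first example take $\theta_m=\pi/4$, and let $f_{j0}=f_{j1}$ be the standardized version of the density proportional to $\varphi(u)\{1+\cos(ju)/(2j)\}$. Since $\sum_jH^2(f_{j0},\varphi)<\infty$, each population is equivalent to its Gaussian version, and so the two populations are equivalent. However $\tau_{j0}\to1/8$, so that $D=\infty$. Part (a) of Theorem~\ref{thm:main} does not use (A3). We do not know an exact criterion that covers all such oscillating perturbations of the normal law.

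\appendix

\section{Technical Arguments}\label{app}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $M$. For random sequences we write $\eta\sim\eta'$ if their laws on $\bbR^\bbN$ are equivalent, and $H(\eta,\eta')$ for the Hellinger distance between these laws. The distance $H$ bounds the total variation distance, does not increase under measurable maps, and is lower semicontinuous under weak convergence. For product measures whose factors are at distances $H_j$,
\begin{equation}\label{eq:prod}
1-H^2/2=\prod_j(1-H_j^2/2),\qquad\text{so that}\qquad H^2\le\sum_jH_j^2 .
\end{equation}
Kakutani's theorem states that two products with pairwise equivalent factors are equivalent if $\sum H_j^2<\infty$, and singular otherwise.

\subsection{Two Auxiliary Lemmas}

In this subsection $\xi=(\xi_j)$ has independent standardized coordinates whose densities $f_j$ satisfy (A1) and (A2). Put $\rho_j=-(f_j'/f_j)(\xi_j)$ and $\tau_j=\tau(f_j)$. Integration by parts gives $E\rho_j=0$, $E\rho_j\xi_j=1$ and $E(\rho_j-\xi_j)^2=\tau_j$. It also gives
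\[
\kappa_{f_j}(t)=\ii E\{(\xi_j-\rho_j)(e^{\ii t\xi_j}-1-\ii t\xi_j)\},
\]
and hence
\begin{equation}\label{eq:deltatau}
\delta^2(f_j)\le C\tau_j .
\end{equation}
The Gaussian logarithmic Sobolev inequality \citep{Gro75} bounds the Kullback--Leibler divergence of $f_j$ from $\varphi$ by $\tau_j/2$. Consequently
\begin{equation}\label{eq:LSI}
H^2(f_j,\varphi)\le\tau_j/2 .
\end{equation}
For a unit vector $v\in\ell^2$ and an interval $I$,
\begin{equation}\label{eq:lin}
\|v\cdot\xi\|_{L^6}\le C,\qquad P(v\cdot\xi\in I)\le C\,\mathrm{length}(I).
\end{equation}
The first bound is Rosenthal's inequality. For the second, if $v$ has finite support, then $v\cdot\xi$ has Fisher information at most $M$ \citep{Sta59}, so its density $p$ satisfies $\sup p\le\int|p'|\le M^{1/2}$. General $v$ follows by taking limits.

For a bounded operator $T$ on $\ell^2$, the coordinates of $T\xi$ are series that converge almost surely and in $L^2$. Suppose that $\eta\sim\xi$, and that $\eta$ has mean in $\ell^2$ and a bounded covariance operator. Then the same series converge for $\eta$ in both senses, so $T\eta$ and $T\xi$ are images under one Borel map. Hence
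\begin{equation}\label{eq:transfer}
T\eta\sim T\xi,\qquad H(T\eta,T\xi)\le H(\eta,\xi).
\end{equation}
By $L^2$ convergence, $T(b+T'\xi)=Tb+(TT')\xi$ for $b\in\ell^2$ and bounded $T'$. Affine maps that preserve the null sets of $\xi$ can therefore be composed, and the Hellinger distance moved by a composition is at most the sum of the individual distances.

\begin{Lemma}\label{lem:qi}
\begin{itemize}
\item[(i)] If $b\in\ell^2$ and $K$ is Hilbert--Schmidt, then $b+e^K\xi\sim\xi$ and $H(b+e^K\xi,\xi)\le C(|b|+\|K\|_\HS)$.
\item[(ii)] If $U$ is an orthogonal operator with $N^2(U):=\sum_j\tau_j|(U-I)e_j|^2<\infty$, then $U\xi\sim\xi$ and $H(U\xi,\xi)\le CN(U)$.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Translations.} We have $H^2(f_j,f_j(\cdot-b_j))\le Mb_j^2/4$. By Kakutani's theorem and \eqref{eq:prod}, $b+\xi\sim\xi$ and $H(b+\xi,\xi)\le C|b|$.

\emph{A zero--one law.} Let $T$ be bounded and invertible, and let $P$ and $\nu$ be the laws of $\xi$ and $T\xi$. We claim that they are equivalent or singular. The argument is the usual one for quasi-invariant ergodic measures; compare \cite{Oka85}.

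Since $T\xi+h=T(\xi+T^{-1}h)$, translations by $h\in\ell^2$ preserve the null sets of both measures. Suppose a Borel set $F$ is invariant under each such translation up to a $\nu$-null set. Then the event $\{T\xi\in F\}$ is almost surely unchanged by any fixed translation of finitely many coordinates of $\xi$. The densities are positive, so by Fubini's theorem this event coincides almost surely with a tail event. Thus $\nu(F)\in\{0,1\}$. The set $F=\{\mathrm dP/\mathrm d(P+\nu)>0\}$ is invariant in this sense, so either $\nu\perp P$ or $\nu\ll P$. In the same way, either $P\perp\nu$ or $P\ll\nu$. This proves the claim.

\emph{Flows.} First let $K$ be an $m\times m$ matrix acting on the first $m$ coordinates. The square roots of the densities of $e^{tK}(\xi_1,\dots,\xi_m)$ form an orbit of a unitary group on $L^2(\bbR^m)$. By (A2) this orbit is differentiable, with constant speed $\|\Lambda\|_{L^2}/2$, where
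\[
\Lambda=\sum_{i,j}K_{ij}\big(\rho_i\xi_j-\one\{i=j\}\big).
\]
Independence gives the information identity known from source separation \citep{AC97},
\[
E\Lambda^2=\sum_iK_{ii}^2\Var(\rho_i\xi_i)+\sum_{i\ne j}\big\{(1+\tau_i)K_{ij}^2+K_{ij}K_{ji}\big\}.
\]
This is at most $C\|K\|_\HS^2$, and for antisymmetric $K$ it equals $\sum_i\tau_i|Ke_i|^2$.

Now let $K$ be a bounded operator on $\ell^2$. Suppose that either $K$ is Hilbert--Schmidt and $L=\|K\|_\HS$, or $K$ is antisymmetric and $L^2=\sum_i\tau_i|Ke_i|^2<\infty$. Let $K_m$ be its upper left $m\times m$ corner. Then $H(e^{tK_m}\xi,\xi)\le C|t|L$ for every $m$. The operators $e^{tK_m^\top}$ converge strongly to $e^{tK^\top}$, so each coordinate of $e^{tK_m}\xi$ converges in $L^2$ to that of $e^{tK}\xi$. By lower semicontinuity,
\begin{equation}\label{eq:flow}
H(e^{tK}\xi,\xi)\le C|t|L .
\end{equation}
For $t=1/r$ with $r$ a large integer, the two laws are therefore not singular, and so they are equivalent. Composing $r$ times gives $e^K\xi\sim\xi$. This proves (i).

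\emph{Rotations.} Let $W=\ker(U+I)$, and suppose first that its dimension is even or infinite. On $W^\perp$ let $K$ be the principal logarithm of $U$, defined by the spectral theorem. On $W$ let $K$ be $\pi$ times any antisymmetric orthogonal operator. Then $K$ is real and antisymmetric, and $e^K=U$. Since $|\theta|\le(\pi/2)|e^{\ii\theta}-1|$ for $|\theta|\le\pi$, we have $|Kv|\le(\pi/2)|(U-I)v|$ for all $v$. The preceding paragraph now gives (ii).

If the dimension of $W$ is odd, take a unit vector $w\in W$ and put $R_w=I-2ww^\top$. Both $N(UR_w)$ and $N(R_w)=2(\sum_j\tau_jw_j^2)^{1/2}$ are at most $N(U)$. Choose $l$ with $\tau_l\le\sum_j\tau_jw_j^2$, and let $R_l=I-2e_le_l^\top$, so that $N(R_l)\le N(U)$. In the factorization
\[
U=(UR_w)(R_wR_l)R_l,
\]
the first two factors have even-dimensional eigenspaces for $-1$, and $N(R_wR_l)\le2N(U)$. They are covered by the case already treated. The last factor reflects one coordinate. It preserves null sets because $f_l>0$, and by \eqref{eq:LSI} it moves the law by at most $2H(f_l,\varphi)\le CN(U)$.
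\end{proof}

The second lemma shows that certain statistics in $\cC$ have small variance in every orthonormal coordinate system.

\begin{Lemma}\label{lem:var}
Let $V$ be an orthogonal operator and $\eta=V\xi$. Let $\psi$ be a real, twice continuously differentiable function with $|\psi'(y)|\le|y|$ and $|\psi''(y)|\le1$. Let $a_i$ be real numbers, and put $\epsilon_i=E\psi(\eta_i)-a_i$. Then, for every vector $v$ and matrix $B$ with finitely many nonzero entries,
\begin{align}
\Var\sum_iv_i\psi(\eta_i)&\le C|v|^2,\label{eq:v1}\\
\Var\sum_{i,j}B_{ij}\{\psi(\eta_i)-a_i\}\eta_j&\le C(1+|\epsilon|^2)\|B\|_\HS^2 .\label{eq:v2}
\end{align}
\end{Lemma}

\begin{proof}
Write either statistic as $F(\xi)$. Let $\xi^{l,s}$ be $\xi$ with its $l$th coordinate replaced by $s$, and put $m_l=\sup_{|s|\le|\xi_l|}|\partial_l^2F(\xi^{l,s})|$. The Efron--Stein inequality \citep{ES81} gives $\Var F\le\sum_lE\{F(\xi)-F(\xi^{l,0})\}^2$. By Taylor's theorem,
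\[
|F(\xi)-F(\xi^{l,0})|\le|\xi_l|\,|\partial_lF(\xi^{l,0})|+\xi_l^2m_l/2,\qquad
|\partial_lF(\xi^{l,0})|\le|\partial_lF(\xi)|+|\xi_l|m_l .
\]
Since $\xi_l$ is independent of $\xi^{l,0}$ and has variance one, H\"older's inequality and (A1) yield
\begin{equation}\label{eq:ES}
\Var F\le4\sum_lE(\partial_lF)^2+C\sum_l\|m_l\|_{L^6}^2 .
\end{equation}

For the first statistic, the rows of $V$ are orthonormal, so $\sum_l(\partial_lF)^2=\sum_iv_i^2\psi'(\eta_i)^2$. This has expectation at most $|v|^2$. Moreover $m_l^2\le(\sum_i|v_i|V_{il}^2)^2\le\sum_iv_i^2V_{il}^2$, and summing over $l$ proves \eqref{eq:v1}.

For the second statistic put $W=BV$, with rows $W_i$, so that $\|W\|_\HS=\|B\|_\HS$. Then
\begin{align*}
\partial_lF&=\sum_iV_{il}\psi'(\eta_i)(W_i\cdot\xi)+\sum_iW_{il}\{\psi(\eta_i)-a_i\},\\
\partial_l^2F&=\sum_iV_{il}^2\psi''(\eta_i)(W_i\cdot\xi)+2\sum_iV_{il}W_{il}\psi'(\eta_i).
\end{align*}
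The squares of the first sum in $\partial_lF$, added over $l$, equal $\sum_i\psi'(\eta_i)^2(W_i\cdot\xi)^2$. By \eqref{eq:lin} this has expectation at most $C\|W\|_\HS^2$. By \eqref{eq:v1}, the second sum in $\partial_lF$ has second moment at most $(C+|\epsilon|^2)\sum_iW_{il}^2$.

Replacing $\xi_l$ by $s$ with $|s|\le|\xi_l|$ changes $\eta_i$ by at most $2|\xi_l|$, and $W_i\cdot\xi$ by at most $2|W_{il}\xi_l|$. Hence \eqref{eq:lin} gives
\[
\|m_l\|_{L^6}\le C\sum_iV_{il}^2|W_i|+C\sum_i|V_{il}W_{il}| .
\]
As $\sum_iV_{il}^2=1$, the square of this bound is at most $C\sum_i(V_{il}^2|W_i|^2+W_{il}^2)$. Summing over $l$ and using \eqref{eq:ES} proves \eqref{eq:v2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a) and of the Upper Bound in Theorem~\ref{thm:hell}}

Let $P_0$ and $P_1$ be the laws of $\xi_0$ and $b+A\xi_1$. Since $Z_0$ is an injective Borel map, we may compare these instead of $\Pi_0$ and $\Pi_1$. Define injective operators $\Phi_k:\ell^2\to L^2(\cT)$ by $\Phi_ke_j=\lambda_{jk}^{1/2}\phi_{jk}$. If $A$ is bounded, then
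\begin{equation}\label{eq:inj}
\Phi_0A=\Phi_1,\qquad\text{so $A$ is injective.}
\end{equation}
If $A$ is also invertible, then $\Phi_1A^{-1}=\Phi_0$. In that case, interchanging the populations replaces $(b,A)$ in \eqref{eq:bA} by $(-A^{-1}b,A^{-1})$.

When $A$ is invertible and $AA^\top-I$ is Hilbert--Schmidt, we write its polar decomposition as
\begin{equation}\label{eq:polar}
A=Ue^K,\qquad K=\tfrac12\log(A^\top A).
\end{equation}
Here $U$ is orthogonal, $\|A-U\|_\HS\le\|AA^\top-I\|_\HS$, and $\|K\|_\HS\le\max(1,\|A^{-1}\|^2)\|AA^\top-I\|_\HS$. Also $|(U-I)e_i|=|U_i-e_i|$, where $U_i$ is the $i$th row of $U$.

Assume the conditions of part (a), and choose a labelling for which the series in \eqref{eq:D} converges. The $\tau_{i0}$ are bounded, so $\sum_i\tau_{i0}|U_i-e_i|^2<\infty$. Kakutani's theorem gives $\xi_1\sim\xi_0$. By \eqref{eq:transfer} and the two parts of Lemma~\ref{lem:qi},
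\begin{equation}\label{eq:chain}
b+A\xi_1\ \sim\ b+A\xi_0=U(U^\top b+e^K\xi_0)\ \sim\ U\xi_0\ \sim\ \xi_0 .
\end{equation}
This proves part (a).

The upper bound in Theorem~\ref{thm:hell} is trivial if $D>1/2$. If $D\le1/2$, the spectrum of $AA^\top$ lies in $[1/2,3/2]$. Then $A$ is bounded and onto, and by \eqref{eq:inj} it is invertible with $\|A^{-1}\|^2\le2$. Add the Hellinger distances along \eqref{eq:chain}, using \eqref{eq:prod} and Lemma~\ref{lem:qi}, and take the infimum over relabellings. This gives $H(P_0,P_1)\le CD$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b) and of the Lower Bound in Theorem~\ref{thm:hell}}

We treat two cases together.
\begin{itemize}
\item[] \emph{Case I:} $\inf_{S\in\cC}R(S)>0$. Here we put $h=1$ and allow constants to depend on the populations.
\item[] \emph{Case II:} $H(P_0,P_1)\le h$, where $0<h\le c_0$ and $c_0\le1/2$ is a sufficiently small constant. Here constants depend only on $M$.
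\end{itemize}
We show that in both cases $A$ is bounded and invertible and $D\le Ch$. In Case I this is the contrapositive of the assertion $\inf_{S\in\cC}R(S)=0$ in part (b), which implies singularity. In Case II it gives the lower bound in Theorem~\ref{thm:hell}, since that bound is trivial when $H(P_0,P_1)>c_0$. The argument applies without change in $\bbR^d$.

Let $\cC_0$ consist of those $S\in\cC$ that involve only the scores $x_{i0}$, regarded as functions of $z=Z_0(x)$. Call a law $P'$ \emph{admissible} if it is equivalent to $P_1$ and, in Case II, $H(P',P_1)\le Ch$. Write $E_0,E'$ and $\Var_0,\Var'$ for moments under $P_0$ and $P'$. For admissible $P'$, and for all $S\in\cC_0$ with finite variances,
\begin{equation}\label{eq:key}
|E_0S-E'S|\le Ch\,(\Var_0S+\Var'S)^{1/2}.
\end{equation}
Suppose that this failed for every $C$ in Case I. Thresholding halfway between the two means and using Chebyshev's inequality, we would obtain rules whose error probabilities under $P_0$ and $P'$ tend to zero. Their errors under $P_1\ll P'$ would also tend to zero, a contradiction.

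In Case II let $d=|E_0S-E'S|$, let $m$ be the average of the two means, and let $p_0,p'$ be densities with respect to a common measure. The Cauchy--Schwarz inequality, applied to $\int(S-m)(\sqrt{p_0}-\sqrt{p'})(\sqrt{p_0}+\sqrt{p'})$, gives
\[
d^2\le H^2(P_0,P')\,(2\Var_0S+2\Var'S+d^2).
\]
Since $H(P_0,P')\le Ch$ and $c_0$ is small, \eqref{eq:key} follows.

\medskip
\noindent\emph{Step 1: Means and covariances.} In both cases the sum of the two error probabilities of any rule from $\cC_0$ is bounded below by a positive constant. Let $v$ be a finitely supported unit vector. The variable $v\cdot z$ has mean zero and variance one under $P_0$. Under $P_1$ it has mean $v\cdot b$ and standard deviation $s=|A^\top v|$, and $s>0$ because the covariance operator of $\Pi_1$ is injective. By Chebyshev's inequality and \eqref{eq:lin}, the rule $\one\{(v\cdot z)^2>s\}$ has error sum at most $s^{-1}+Cs^{-1/2}$. Likewise the rule $\one\{(v\cdot z-v\cdot b)^2<s\}$ has error sum at most $s+Cs^{1/2}$. Therefore $c\le|A^\top v|\le C$ for all such $v$. It follows that $A$ is bounded and onto. By \eqref{eq:inj} it is invertible, and $\|A\|+\|A^{-1}\|\le C$.

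Applying \eqref{eq:key} with $P'=P_1$ and $S=v\cdot z$ gives $|b|\le Ch$. Next take $S=z^\top Bz$, where $B$ is symmetric with finitely many nonzero entries. A quadratic form in independent standardized variables with bounded fourth moments has variance at most a constant times the squared Hilbert--Schmidt norm of its matrix. Hence
\[
\Var_0S\le C\|B\|_\HS^2,\qquad \Var'S\le C(\|A^\top BA\|_\HS^2+|A^\top Bb|^2)\le C\|B\|_\HS^2 .
\]
The difference of the means is $\mathrm{tr}\{B(AA^\top+bb^\top-I)\}$. Taking the supremum over $B$ in \eqref{eq:key}, we conclude that
\begin{equation}\label{eq:FH}
|b|+\|AA^\top-I\|_\HS\le Ch .
\end{equation}
With $U$ and $K$ as in \eqref{eq:polar}, we have $b+A\xi_1=U(U^\top b+e^K\xi_1)$. By Lemma~\ref{lem:qi}(i) and \eqref{eq:transfer}, the law of $U\xi_1$ is admissible.

\medskip
\noindent\emph{Step 2: Nonlinear cross-covariances.} Let $P'$ be the law of $U\xi_1$. Like $P_0$, it has mean zero and identity covariance. Write $\chi_{jk}$ and $\kappa_{jk}$ for the functions in \eqref{eq:delta} associated with $f_{jk}$. For $t>0$ define
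\[
w_i(t)=E'e^{\ii tz_i}=\prod_j\chi_{j1}(U_{ij}t),\qquad
N_{il}(t)=E'(e^{\ii tz_i}z_l)-E_0(e^{\ii tz_i}z_l),
\]
and let $\psi_t(y)=t^{-2}(e^{\ii ty}-1-\ii ty)$. The real and imaginary parts of $\psi_t$ satisfy the conditions of Lemma~\ref{lem:var}. That lemma applies under $P_0$ with $V=I$, and under $P'$ with $V=U$.

Because the first two moments of the two laws agree, $w_i(t)-\chi_{i0}(t)=t^2(E'-E_0)\psi_t(z_i)$. Combining \eqref{eq:key} with \eqref{eq:v1}, and taking the supremum over $v$, gives
\begin{equation}\label{eq:marg}
\sum_i|w_i(t)-\chi_{i0}(t)|^2\le Ch^2t^4 .
\end{equation}
Next put $a_i=E_0\psi_t(z_i)$. Then $N_{il}(t)=t^2(E'-E_0)[\{\psi_t(z_i)-a_i\}z_l]$. The vector $\epsilon$ in Lemma~\ref{lem:var} vanishes under $P_0$, and by \eqref{eq:marg} it has norm at most $C$ under $P'$. Combining \eqref{eq:key} with \eqref{eq:v2}, and taking the supremum over $B$, gives
\begin{equation}\label{eq:cross}
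\|N(t)U\|_\HS^2=\|N(t)\|_\HS^2\le Ch^2t^4 .
\end{equation}
The constants in \eqref{eq:marg} and \eqref{eq:cross} do not depend on $t$.

The entries of $N(t)U$ can be computed exactly. Under $P'$ we have $\sum_lz_lU_{lj}=\xi_{j1}$. Under $P_0$ we have $E_0(e^{\ii tz_i}z_l)=0$ for $l\ne i$. Therefore
\begin{align*}
\ii\{N(t)U\}_{ij}&=\chi_{j1}'(U_{ij}t)\prod_{l\ne j}\chi_{l1}(U_{il}t)-U_{ij}\chi_{i0}'(t)\\
&=\kappa_{j1}(U_{ij}t)\prod_{l\ne j}\chi_{l1}(U_{il}t)-U_{ij}\kappa_{i0}(t)-U_{ij}t\{w_i(t)-\chi_{i0}(t)\}.
\end{align*}
Characteristic functions have modulus at most one, so
\begin{equation}\label{eq:point}
|U_{ij}|\,|\kappa_{i0}(t)|\le|\kappa_{j1}(U_{ij}t)|+|\{N(t)U\}_{ij}|+|U_{ij}|\,t\,|w_i(t)-\chi_{i0}(t)| .
\end{equation}

Let $\|\cdot\|_*$ be the norm of $L^2((0,\infty),t^{-4}e^{-t}\dd t)$. Since $|\kappa_f|$ is even, for $0<|r|\le1$ we have
\[
\|\kappa_f(r\,\cdot)\|_*^2=|r|^3\int_0^\infty|\kappa_f(u)|^2u^{-4}e^{-u/|r|}\dd u\le|r|^3\delta^2(f).
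\]
Take $\|\cdot\|_*$ norms in \eqref{eq:point} and move the first term on the right to the left. Then square, sum over $i$ and $j$, and use \eqref{eq:marg}, \eqref{eq:cross} and $\sum_jU_{ij}^2=1$. The result is
\begin{equation}\label{eq:one}
\sum_{i,j}U_{ij}^2\big(\delta_{i0}-|U_{ij}|^{1/2}\delta_{j1}\big)_+^2\le Ch^2\int_0^\infty(1+t^2)e^{-t}\dd t\le Ch^2 .
\end{equation}

The hypotheses of Cases I and II are symmetric in the two populations, and the orthogonal polar factor of $A^{-1}$ is $U^\top$. Hence \eqref{eq:one} also holds with $\delta_{i0}$ and $\delta_{j1}$ interchanged. If $U_{ij}^2\le1/2$, one of the two positive parts is at least $(1-2^{-1/4})\max(\delta_{i0},\delta_{j1})$. With $\cM=\{(i,j):U_{ij}^2>1/2\}$, condition (A3) now gives
\begin{equation}\label{eq:off}
\sum_{(i,j)\notin\cM}U_{ij}^2(\tau_{i0}+\tau_{j1})\le Ch^2 .
\end{equation}

\medskip
\noindent\emph{Step 3: Matching the components.} The matrix $(U_{ij}^2)$ is doubly stochastic, so $\cM$ has at most one element in each row and in each column. Let $I_0$ be the set of rows and $I_1$ the set of columns that contain no element of $\cM$. Then \eqref{eq:off} reads
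\begin{equation}\label{eq:off2}
\sum_{(i,j)\in\cM}(1-U_{ij}^2)(\tau_{i0}+\tau_{j1})+\sum_{i\in I_0}\tau_{i0}+\sum_{j\in I_1}\tau_{j1}\le Ch^2 .
\end{equation}
Put $\Sigma=\sum_{(i,j)\in\cM}(1-U_{ij}^2)$. Summing $U_{ij}^2$ over the complement of $\cM$, first by rows and then by columns, gives $\Sigma+\#I_0=\Sigma+\#I_1$.

If $\Sigma<\infty$, the sets $I_0$ and $I_1$ thus have the same cardinality. If $\Sigma=\infty$, then \eqref{eq:off2} forces $\tau_{i0}+\tau_{j1}$ to tend to zero along some infinite sequence of pairs in $\cM$. Choose infinitely many of these pairs with $\sum(\tau_{i0}+\tau_{j1})\le h^2$. Delete them from $\cM$, and add their rows to $I_0$ and their columns to $I_1$. Both sets are now infinite, and \eqref{eq:off2} remains true.

In either case $\cM$ extends to a bijection between all rows and all columns. Relabel so that this bijection is the identity and $U_{ii}\ge0$ for all $i$. Then $|U_i-e_i|^2=2(1-U_{ii})\le2(1-U_{ii}^2)\le2$, and \eqref{eq:off2} implies
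\begin{equation}\label{eq:align}
\sum_i(\tau_{i0}+\tau_{i1})|U_i-e_i|^2\le Ch^2 .
\end{equation}

\medskip
\noindent\emph{Step 4: Shapes of the densities.} By \eqref{eq:align} and Lemma~\ref{lem:qi}(ii), $U\xi_1\sim\xi_1$ and $H(U\xi_1,\xi_1)\le Ch$. The product law $P'$ of $\xi_1$ is therefore admissible. We claim that
\begin{equation}\label{eq:shape}
\sum_iH^2(f_{i0},f_{i1})\le Ch^2 .
\end{equation}
In Case II this follows from $H(P_0,P')\le Ch$ and the product formula in \eqref{eq:prod}. In Case I consider
\[
S_J(z)=\sum_{i\le J}\log\{f_{i1}(z_i)/f_{i0}(z_i)\}\in\cC_0 .
\]
The sum of its error probabilities under $P_0$ and $P'$ is at most $\prod_{i\le J}\{1-H^2(f_{i0},f_{i1})/2\}$. If the series in \eqref{eq:shape} diverged, this bound would tend to zero. Since $P_1\ll P'$, we would have $R(S_J)\to0$, which is excluded.

Finally, $\|A-U\|_\HS\le Ch$ and $\tau_{i0}\le M$, so \eqref{eq:align} gives $\sum_i\tau_{i0}|A_i-e_i|^2\le Ch^2$. Together with \eqref{eq:FH} and \eqref{eq:shape}, this shows that $D\le Ch$. \qed

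\subsection{Proof of Theorem~\ref{thm:ratio}}

By (A4) and \eqref{eq:deltatau}, the $\tau_{i0}$ are bounded away from zero, so $D<\infty$ implies \eqref{eq:nonG}. Conversely, suppose \eqref{eq:nonG} holds. Then $D<\infty$, and $A$ is a compact perturbation of the identity. It is injective by \eqref{eq:inj}, hence invertible. The characterization now follows from Theorem~\ref{thm:main}.

Assume \eqref{eq:nonG} from now on. Write $A^{-1}=I+K$, where $K$ is Hilbert--Schmidt, and $b'=-A^{-1}b$. Then $Z_1=b'+(I+K)Z_0$.

Put $O_{ij}=\ip{\phi_{i0}}{\phi_{j1}}$. Since $(A^{-1})_{ji}=(\lambda_{i0}/\lambda_{j1})^{1/2}O_{ij}$, we have $O_{ij}^2=A_{ij}(A^{-1})_{ji}$, and therefore
\begin{equation}\label{eq:O}
\sum_{i\ne j}O_{ij}^2\le\|A-I\|_\HS\|K\|_\HS<\infty .
\end{equation}
As $A_{jj}\to1$, we have $O_{jj}>0$ for large $j$. For these $j$,
\[
\|\phi_{j0}-\phi_{j1}\|^2=2(1-O_{jj})\le2(1-O_{jj}^2)=2\sum_{i\ne j}O_{ij}^2 ,
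\]
which proves that $\sum_j\|\phi_{j0}-\phi_{j1}\|^2<\infty$.

Let $O_J=(O_{ij})_{i,j\le J}$. The matrix $I-O_JO_J^\top$ is nonnegative definite, and its trace $\sum_{i\le J<j}O_{ij}^2$ tends to zero by \eqref{eq:O}. Hence $|\det O_J|\to1$.

The rest of the proof is a change of variables, in the spirit of \cite{Ram74}. Let $\Gamma_J$ be the projection on the first $J$ coordinates. For large $J$ the operators $I+\Gamma_JK$ have uniformly bounded inverses, because they converge in norm to $A^{-1}$. Define
\[
\eta=Z_0+\Gamma_J(b'+KZ_0)=(Z_{11},\dots,Z_{J1},Z_{J+1,0},Z_{J+2,0},\dots).
\]
For fixed $(Z_{j0})_{j>J}$, the map from $(Z_{j0})_{j\le J}$ to $(\eta_j)_{j\le J}$ is affine, with Jacobian determinant $\det O_J\prod_{j\le J}(\lambda_{j0}/\lambda_{j1})^{1/2}$. Consequently
\[
L_J(x)=|\det O_J|\prod_{j\le J}\frac{p_{j1}(x_{j1})}{p_{j0}(x_{j0})}
\]
is the density with respect to $\Pi_0$ of a probability measure $\nu_J$. Under $\nu_J$ the coordinates of $\eta$ are independent, with densities $f_{j1}$ for $j\le J$ and $f_{j0}$ for $j>J$.

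Solving for $Z_0$ in terms of $\eta$ gives $Z_1=b_J+(I+K_J)\eta$, where
\[
K_J=(I-\Gamma_J)K(I+\Gamma_JK)^{-1},\qquad b_J=(I-\Gamma_J)b'-K_J\Gamma_Jb' .
\]
Both $\|K_J\|_\HS$ and $|b_J|$ tend to zero. Apply Lemma~\ref{lem:qi}(i) to $\eta$, with $\log(I+K_J)$ in the exponent. Using \eqref{eq:prod} and the injectivity of $Z_1$, we obtain for large $J$
\[
H(\nu_J,\Pi_1)\le C(|b_J|+\|K_J\|_\HS)+\Big\{\sum_{j>J}H^2(f_{j0},f_{j1})\Big\}^{1/2}\to0 .
\]
Thus $L_J$ converges in $L^1(\Pi_0)$ to $\mathrm d\Pi_1/\mathrm d\Pi_0$, which is almost surely positive. Since $|\det O_J|\to1$, it follows that $Q_J(X)\to Q(X)$ in probability. Finally,
\[
R(Q_J)-R^*\le P\big(Q(X)\ne0,\ \one\{Q_J(X)>0\}\ne\one\{Q(X)>0\}\big)\to0 . \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:est}}

In both situations of the theorem, $\inf_{S\in\cC}R(S)=R^*$ by Theorems~\ref{thm:main} and~\ref{thm:ratio}. The space $\cC$ does not depend on the order of the eigenfunctions, so we may list the eigenvalues in decreasing order.

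Condition on the first half of the sample. The rules $\one\{S>0\}$ with $S\in\cV_n$ form a class of Vapnik--Chervonenkis dimension at most $2(J_n+1)^3$. The Vapnik--Chervonenkis bound for empirical risk minimization \citep[Chapters 12 and 13]{DGL96} gives
\[
E\{R(\hat S_n)\}\le E\Big\{\inf_{S\in\cV_n}R(S)\Big\}+O\big\{(J_n^3\log n/n)^{1/2}\big\}.
\]

Fix $\epsilon>0$ and choose $S\in\cC$ with $R(S)<R^*+\epsilon$. After subtracting a suitable small positive constant from $S$, we may assume that $P\{S(X)=0\}=0$. The risk is then continuous at $S$ with respect to convergence in probability. By the theorems of Lusin and Weierstrass, any Borel function of a real random variable is a limit in probability of polynomials in that variable. We may therefore assume also that all the $\psi$'s in \eqref{eq:C} are polynomials.

The sample covariance operators are consistent in Hilbert--Schmidt norm, and all eigenvalues are simple. Hence, for each fixed $j$ and a suitable choice of sign, $\|\hat\phi_{jk}-\phi_{jk}\|\to0$ in probability \citep{Bos00}. The space $\cV_n$ does not depend on these signs. Replacing $x_{jk}$ by $\hat x_{jk}$ in $S$ gives a function $S_n$ that belongs to $\cV_n$ for large $n$, and $S_n(X)\to S(X)$ in probability for an independent $X$. Therefore $E\{R(S_n)\}\to R(S)$. Since $\epsilon$ was arbitrary, the theorem follows. \qed

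\end{document}
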